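\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\bar K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Sharp stability of the BBGKY hierarchy]{Sharp stability of the BBGKY hierarchy\\ for Vlasov equations with Lipschitz interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
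We consider $N$ particles in the mean field scaling, without noise. The interaction kernel and its divergence are Lipschitz continuous, which includes Newton's equations with any Lipschitz force. Our main result is a stability estimate in total variation for the BBGKY hierarchy, near any solution of the Vlasov equation whose square root lies in a weighted $H^2$ space. It holds on arbitrary bounded time intervals and for correlated initial data, and its error term for the $m$-particle marginal is $O(m/N)$ for all $m\le N$. For factorized data with a positive regular density, we also prove that the relative entropy of this marginal is $O(m^2/N^2)$, a bound due to Lacker in the presence of noise. Examples show that both rates are optimal, that two derivatives are needed, and that the assumption on the divergence cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

The Vlasov equation
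$$
\partial_tf+v\cdot\nabla_xf-(\nabla V\star\rho_f)\cdot\nabla_vf=0\,,\qquad\rho_f=\int f\,dv\,,
$$
describes a large number $N$ of identical particles interacting through the pair potential $V/N$. When $\nabla V$ is Lipschitz continuous, its derivation from Newton's equations is classical \cite{BH,Do}. We are concerned with the size of the error, that is, with the distance between $f(t)^{\otimes m}$ and the law $P_{N:m}(t)$ of $m$ of the particles, and with its dependence on the initial data.

Golse, Mouhot and Ricci \cite{GMR} deduced from Dobrushin's inequality a stability estimate for the BBGKY hierarchy, in a weak norm, which is uniform in $N$. Their method inherits the slow convergence of empirical measures. For independent initial data in a phase space of dimension $d$, it gives the error $O(m^2/N+mN^{-1/(d+4)})$. Coupling arguments \cite{Sz,GMP} give $O(\sqrt{m/N})$ in the quadratic Monge-Kantorovich distance, and the relative entropy method \cite{JW} gives the same order in total variation.

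The true error is smaller. For particles driven by a nondegenerate noise, Lacker \cite{La} proved that the relative entropy of $P_{N:m}$ with respect to $f^{\otimes m}$ is $O(m^2/N^2)$; his proof relies on the dissipation produced by the noise. Without noise, Duerinckx \cite{Du} obtained the order $1/N$ in negative Sobolev norms, for fixed $m$ and smooth forces. The closest result to ours is due to Khoury and Jabin \cite[Theorem 1]{KJ}. They obtain the bound $C_m/N$ in total variation on a short time interval, for factorized data, forces in $W^{1,\infty}\cap H^2$, and positive solutions satisfying a condition on third derivatives. They ask whether such optimal estimates extend to arbitrary times.

In this paper we prove a stability estimate in total variation with error $Cm/N$, on any bounded time interval, for forces that are only Lipschitz continuous and for correlated initial data (Theorem \ref{T-Stab}). The reference solution may vanish, and needs only two derivatives, with polynomial weights. In particular, the marginals converge at the optimal rate for all times, as asked in \cite{KJ}. We then prove Lacker's entropy bound without noise (Theorem \ref{T-Ent}). Section \ref{S-Dep} compares two solutions of the hierarchy with different numbers of particles, as in \cite{GMR}. Unlike \cite{GMR}, our two theorems require some regularity of the reference solution and of the divergence of the kernel. Section \ref{S-Opt} shows that neither requirement can be omitted. Singular forces, for which we refer to \cite{DJ,KJ}, are not treated here.

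The proof of Theorem \ref{T-Stab} regards $\sqrt{P_N}$ as a bosonic wave function. This Koopman point of view on the Vlasov equation appears in \cite{FKS}. The projections that we use are those of Pickl's counting method \cite{Pi,KP}, which Neiss and Pickl \cite{NP} applied to classical particles with regular potentials. The rate $1/N$ has a well-known quantum counterpart \cite{ES}. What we add is a closed estimate for the counting functional with one derivative, which removes the loss of derivative in the hierarchy, and a static inequality which reduces all marginals to the first one.

\section{Vlasov Equations and the BBGKY Hierarchy}\label{S-Set}

Let $K:\bR^d\times\bR^d\to\bR^d$ satisfy
\begin{equation}\label{K1}
|K(0,0)|\le L\,,\qquad|K(z_1,z_1')-K(z_2,z_2')|\le L(|z_1-z_2|+|z_1'-z_2'|)\,.
\end{equation}
Unless otherwise stated, we also assume that
\begin{equation}\label{K2}
(z,z')\mapsto\Div_zK(z,z')\quad\text{and}\quad z\mapsto\Div(K(z,z))\quad\text{are $L$-Lipschitz.}
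\end{equation}
We do not need the antisymmetry condition $K(z,z')=-K(z',z)$ of \cite{GMR}. The main examples, with $z=(x,v)$ and $\nabla V$ Lipschitz continuous, are
\begin{equation}\label{KVl}
K=(v,-\nabla V(x-x'))\qquad\text{and}\qquad K=(v-v',-\nabla V(x-x'))\,.
\end{equation}
The first gives Newton's equations, and the second is the form used in \cite{GMR}. In both cases the two divergences in (\ref{K2}) vanish.

For $N\ge2$ and $Z=(z_1,\dots,z_N)$, let $T^N_t$ be the flow of
$$
\dot z_i=B_i(Z):=\frac1N\sum_{j=1}^NK(z_i,z_j)\,,\qquad i=1,\dots,N\,.
$$
Given a symmetric probability measure $P_N^{in}$, we set $P_N(t):=T^N_t\#P_N^{in}$. Its marginals solve the BBGKY hierarchy
\begin{equation}\label{BBGKY}
\partial_tP_{N:m}+\sum_{i=1}^m\Div_i\int B_iP_N\,dz_{m+1}\dots dz_N=0\,,\qquad1\le m\le N\,,
\end{equation}
where $\Div_i$ and $\nabla_i$ act on $z_i$. The mean field equation is
\begin{equation}\label{Vl}
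\partial_tf+\Div(bf)=0\,,\qquad b(t,z):=\int K(z,z')f(t,z')dz'\,,\qquad f|_{t=0}=f^{in}\,.
\end{equation}
It has a unique solution $f(t)=V_tf^{in}$ for each probability density $f^{in}$ with finite first moment \cite{Do}.

Let $\dist_{MK,1}$ be the Monge-Kantorovich distance with exponent $1$. For symmetric laws $P_M$ and $Q_N$, let $\Dist_{MK,1}(P_M,Q_N)$ be the infimum, over their couplings, of the mean $\dist_{MK,1}$ distance between the two empirical measures. The estimate that we wish to sharpen reads as follows.

\begin{proposition}[{\cite[Theorem 4.1]{GMR}}]\label{P-GMR}
Let $K$ be antisymmetric and satisfy (\ref{K1}). For symmetric initial data with finite first moments, $m\le\min(M,N)$, and $\phi$ bounded and Lipschitz continuous,
$$
\begin{aligned}
\Big|\int\phi\,d(P_{M:m}(t)-Q_{N:m}(t))\Big|&\le me^{2L|t|}\Lip(\phi)\Dist_{MK,1}(P_M^{in},Q_N^{in})\\
&\quad+m(m-1)\|\phi\|_{L^\infty}\Big(\frac1M+\frac1N\Big)\,.
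\end{aligned}
$$
\end{proposition}

Fix $T>0$ and write $\la z\ra:=(1+|z|^2)^{1/2}$. We shall use one of two regularity conditions on the solution of (\ref{Vl}), for $|t|\le T$. The first is
\begin{equation}\label{R1}
\big\|\la z\ra^2\sqrt{f(t)}\big\|_{H^2(\bR^d)}\le A\,.
\end{equation}
The second is that $f^{in}$ has finite moments of all orders, $f>0$, $\log f(t)\in W^{2,\infty}_{loc}$, and, for some $\kappa\ge0$,
\begin{equation}\label{R2}
|\nabla\log f(t,z)|+|\nabla^2\log f(t,z)|\le A\la z\ra^\kappa\,.
\end{equation}
Condition (\ref{R1}) allows compact support, and both conditions allow Gaussian tails. For the kernels (\ref{KVl}), it is enough to assume them at $t=0$: they then hold for every $T$, with $A$ depending on $T$ (Proposition \ref{P-Reg} in the Appendix).

Throughout the paper we set
$$
\bK(z,z'):=K(z,z')-b(t,z)\,,\qquad\xi_i:=B_i-b(t,z_i)=\frac1N\sum_{j=1}^N\bK(z_i,z_j)\,.
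$$
The kernel $\bK$ has the same Lipschitz properties as $K$, and
\begin{equation}\label{Kbar}
\int\bK(z,z')f(t,z')dz'=0\,,\qquad|\bK(z,z')|\le C\la z'\ra\,.
\end{equation}
Constants denoted by $C$ never depend on $m$, $N$, $P_N^{in}$ or $t\in[-T,T]$. Since $K$ can be changed into $-K$, all proofs are written for $t\ge0$.

\section{Strong Stability of the BBGKY Hierarchy}\label{S-Stab}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the inner product of the real space $L^2$ for the Lebesgue measure, and we set
$$
\|\Xi\|_{\Sigma_j}^2:=\|\la z_j\ra\Xi\|^2+\|\nabla_j\Xi\|^2\,.
$$
For functions on $\bR^d$ the index is omitted, and $\Sigma$ is the corresponding Hilbert space. The deviation of a symmetric probability density $P_N$ from $f^{\otimes N}$ is measured by
$$
\cE(P_N|f):=\|P_{N:1}-f\|_{L^1}+\dist_{MK,1}(P_{N:1},f)+\inf_\chi\big\|\sqrt{P_N}-\sqrt f\otimes\chi\big\|_{\Sigma_1}^2\,,
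$$
where $\chi$ runs through the $L^2$ functions of $Y:=(z_2,\dots,z_N)$. Note that $\cE(f^{\otimes N}|f)=0$.

\begin{theorem}\label{T-Stab}
Assume (\ref{K1}) and (\ref{K2}), and let $f$ be a solution of (\ref{Vl}) satisfying (\ref{R1}). There exists $C=C(d,L,T,A)$ such that the following holds for all $N\ge2$, all symmetric probability densities $P_N^{in}$ and all $|t|\le T$.

\smallskip\noindent
(a) \textbf{Stability.} One has
$$
\cE(P_N(t)|f(t))\le C\Big(\cE(P_N^{in}|f^{in})+\frac1N\Big)\,.
$$
(b) \textbf{Estimate for all marginals.} For $m=1,\dots,N$,
$$
\|P_{N:m}(t)-f(t)^{\otimes m}\|_{L^1}\le Cm\Big(\cE(P_N^{in}|f^{in})+\frac1N\Big)\,.
$$
In particular, the left hand side is at most $Cm/N$ if $P_N^{in}=(f^{in})^{\otimes N}$.
\end{theorem}

Set $\varphi:=\sqrt{f}$ and $\psi:=\sqrt{P_N}$. For a vector field $X$, the operator $\cL[X]:=X\cdot\nabla+\frac12\Div X$ is skew-symmetric, and
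$$
(\partial_t+\cL[b])\varphi=0\,,\qquad(\partial_t+\cL[B])\psi=0\,.
$$
Let $p_j$ be the orthogonal projection on $\varphi(t)$ in the variable $z_j$, and let $q_j:=1-p_j$. We write
$$
\psi=\varphi\otimes\chi+\eta\,,\qquad\eta:=q_1\psi\,,\qquad\alpha:=\|\eta\|_{\Sigma_1}\,,\qquad\eps:=\alpha+N^{-1/2}\,.
$$
By (\ref{R1}), $\|p_j\Xi\|_{\Sigma_j}\le C\|\Xi\|$. Hence $q_1$ is bounded for the norm $\Sigma_1$, and $\alpha^2$ is comparable to the infimum in $\cE(P_N|f)$. By symmetry $\|q_j\psi\|_{\Sigma_j}=\alpha$ for all $j$. For $j\ge2$, the projections $p_1$ and $q_1$ commute with $\nabla_j$ and $\la z_j\ra$, so that
\begin{equation}\label{Other}
\|q_j\chi\|_{\Sigma_j}\le\alpha\,,\qquad\|\eta\|_{\Sigma_j}\le\|p_j\eta\|_{\Sigma_j}+\|q_1q_j\psi\|_{\Sigma_j}\le C\alpha\,.
\end{equation}
We begin with a law of large numbers for operators.

\begin{lemma}\label{L-LLN}
Let $S:\Sigma\to L^2(\bR^d)$ be linear, with norm at most $\lambda$ and $(\varphi,S\varphi)=0$. Let $S_j$ denote $S$ acting on $z_j$. For each symmetric function $\Xi$ of $Y$,
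$$
\Big\|\frac1N\sum_{j=2}^NS_j\Xi\Big\|\le C\lambda\big(N^{-1/2}\|\Xi\|+\|q_2\Xi\|_{\Sigma_2}\big)\,.
$$
\end{lemma}

\begin{proof}
One has $\|S_jq_j\Xi\|\le\lambda\|q_2\Xi\|_{\Sigma_2}$. The operator $s_j:=S_jp_j$ has norm at most $C\lambda$ on $L^2$, and $s_j=q_js_j$ because $(\varphi,S\varphi)=0$. Thus, for $j\ne l$,
$$
|(s_j\Xi,s_l\Xi)|=|(s_jq_l\Xi,s_lq_j\Xi)|\le C\lambda^2\|q_2\Xi\|^2\,.
$$
It remains to expand $\|\sum_js_j\Xi\|^2$.
\end{proof}

\begin{proof}[Proof of statement (a)]
We may assume that $\cE(P_N^{in}|f^{in})<\infty$. The flow $T^N_t$ is bi-Lipschitz, and the logarithm of its Jacobian is bounded and Lipschitz continuous. Hence, for fixed $N$, the norms $\|\psi(t)\|_{\Sigma_j}$ are bounded on $[0,T]$. This justifies the computations below in the sense of distributions. We set $\omega:=\varphi+|\nabla\varphi|+|\nabla^2\varphi|$, so that $\|\la z\ra^2\omega\|\le C$.

\smallskip\noindent
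\emph{Step 1: the equation for $\eta$.} Let $\cL_{ij}:=\bK(z_i,z_j)\cdot\nabla_i+\frac12\Div_i(\bK(z_i,z_j))$, including for $i=j$. Then $\cL[B]=\sum_i\cL[b]_i+\frac1N\sum_{i,j}\cL_{ij}$. The projection $p_1$ commutes with $\partial_t+\sum_i\cL[b]_i$, and with $\cL_{ij}$ for $i,j\ge2$. Therefore
\begin{equation}\label{EqEta}
(\partial_t+\cL[B])\eta=R:=[p_1,W+\tfrac1N\cL_{11}]\psi\,,\qquad W:=\frac1N\sum_{j=2}^N(\cL_{1j}+\cL_{j1})\,.
\end{equation}
We claim that
\begin{equation}\label{BoundR}
\|R\|_{\Sigma_1}\le C\eps\,.
\end{equation}
Since $\|\cL_{11}\varphi\|_\Sigma\le C$ and $\cL_{11}$ is skew-symmetric, the contribution of $\frac1N\cL_{11}$ is at most $C/N$. To treat $W$, set
$$
\Gamma(z,z'):=\bK(z,z')\cdot\nabla\varphi(z)+\tfrac12\varphi(z)\Div_z\bK(z,z')\,.
$$
For fixed $z$, consider the operators
$$
S^{\pm,z}:=\pm\Gamma(z,\cdot)+\varphi(z)\cL[\bK(\cdot,z)]\,,
$$
in which the first term is a multiplication operator. By (\ref{Kbar}) and skew-symmetry, $(\varphi,S^{\pm,z}\varphi)=0$. Differentiating in $z$ gives $(\varphi,(\nabla_zS^{\pm,z})\varphi)=0$. By (\ref{K1}), (\ref{K2}) and (\ref{Kbar}), for a.e.\ $z$, both $S^{\pm,z}$ and $\nabla_zS^{\pm,z}$ have norm at most $C\la z\ra\omega(z)$ from $\Sigma$ to $L^2$. Now
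$$
Wp_1\psi=\frac1N\sum_{j=2}^NS^{+,z_1}_j\chi\,,\qquad p_1W\psi=\varphi\otimes\int\frac1N\sum_{j=2}^NS^{-,z}_j\psi(z,\cdot)\,dz\,,
$$
where the second formula uses an integration by parts in $z$. Lemma \ref{L-LLN}, applied for fixed $z_1$, and (\ref{Other}) give
$$
\|Wp_1\psi\|_{\Sigma_1}\le C\|\la z\ra^2\omega\|\,\eps\le C\eps\,.
$$
The same lemma and the Cauchy-Schwarz inequality give
$$
\|p_1W\psi\|_{\Sigma_1}\le C\int\la z\ra\omega(z)\big(N^{-1/2}\|\psi(z,\cdot)\|+\|q_2\psi(z,\cdot)\|_{\Sigma_2}\big)dz\le C\eps\,.
$$
This proves (\ref{BoundR}).

\smallskip\noindent
\emph{Step 2: the bound on $\alpha$.} It follows from (\ref{EqEta}) that
$$
\begin{aligned}
(\partial_t+\cL[B])(\la z_1\ra\eta)&=\la z_1\ra R+(B_1\cdot\nabla\la z_1\ra)\eta\,,\\
(\partial_t+\cL[B])\nabla_1\eta&=\nabla_1R-\sum_{j=1}^N(\nabla_1B_j)\cdot\nabla_j\eta-\tfrac12(\nabla_1\Div B)\eta\,.
\end{aligned}
$$
The coefficients satisfy
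$$
|B_1|\le C\Big(\la z_1\ra+\frac1N\sum_j\la z_j\ra\Big)\,,\quad|\nabla_1B_j|\le C\Big(\delta_{1j}+\frac1N\Big)\,,\quad|\nabla_1\Div B|\le C\,.
$$
By (\ref{Other}) and (\ref{BoundR}), both right hand sides have $L^2$ norm at most $C\eps$. The propagator of $\partial_t+\cL[B]$ is unitary, so Duhamel's formula and Gronwall's lemma yield
\begin{equation}\label{BoundAl}
\eps(t)\le C\eps(0)\,.
\end{equation}

\smallskip\noindent
\emph{Step 3: the first marginal.} Let $\delta:=\|P_{N:1}-f\|_{L^1}+\dist_{MK,1}(P_{N:1},f)$. By (\ref{BBGKY}),
$$
\partial_t(P_{N:1}-f)+\Div(b(P_{N:1}-f))=-\Div\cJ\,,\qquad\cJ:=\int\xi_1\psi^2dY\,.
$$
Write $[\cJ]:=\|\cJ\|_{L^1}+\|\Div\cJ\|_{L^1}$. Test this equation against bounded functions, and against Lipschitz functions, transported by the flow of $b$. This gives
\begin{equation}\label{Duh1}
\delta(t)\le C\delta(0)+C\int_0^t[\cJ(s)]\,ds\,.
\end{equation}
With $\xi':=\frac1N\sum_{j\ge2}\bK(z_1,z_j)$, we split $\cJ=\cJ_0+\cJ_1+\cJ_2+\cJ_3$, where
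$$
\begin{aligned}
\cJ_0&:=\tfrac1N\bK(z_1,z_1)P_{N:1}\,,&\qquad\cJ_1&:=f\int\xi'\chi^2dY\,,\\
\cJ_2&:=2\varphi\int\xi'\chi\eta\,dY\,,&\qquad\cJ_3&:=\int\xi'\eta^2dY\,.
\end{aligned}
$$
First, $[\cJ_0]\le CN^{-1}\|\psi\|_{\Sigma_1}^2\le C\eps^2$. Next, $|\Div_1\xi'|\le C$, and $\|\xi'\eta\|\le C\alpha$ by (\ref{Kbar}) and (\ref{Other}). Hence $[\cJ_3]\le C\alpha^2$.

Apply Lemma \ref{L-LLN} to multiplication by $\bK(z_1,\cdot)$ and by $\Div_1\bK(z_1,\cdot)$. It shows that $\xi'\chi$ and $(\Div_1\xi')\chi$ have norm at most $C\eps$ in $L^2(dY)$, uniformly in $z_1$. Hence $[\cJ_2]\le C\eps\|\omega\|\|\eta\|_{\Sigma_1}\le C\eps^2$.

Finally, $\chi^2=\int(\psi^2-\eta^2)dz_1$. By symmetry, $\cJ_1=\frac{N-1}NfX$ with
$$
X(z):=\int K(z,z')(P_{N:1}-f)(z')dz'-\int\bK(z,z_2)\eta^2dZ\,.
$$
By (\ref{K1}), (\ref{K2}) and (\ref{Other}), $|X|+|\Div X|\le C(\delta+\alpha^2)$. Since $f$ is bounded in $W^{1,1}$, we obtain $[\cJ_1]\le C(\delta+\alpha^2)$.

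Altogether $[\cJ]\le C(\delta+\eps^2)$. By (\ref{BoundAl}), (\ref{Duh1}) and Gronwall's lemma,
$$
\delta(t)+\eps(t)^2\le C(\delta(0)+\eps(0)^2)\,,
$$
which is statement (a).
\end{proof}

The passage to higher marginals involves neither dynamics nor regularity.

\begin{lemma}\label{L-Static}
Let $f$ be a probability density and $P_N$ a symmetric probability density. Set $\beta:=\|q_1\sqrt{P_N}\|^2$. For $m=1,\dots,N$,
$$
\|P_{N:m}-f^{\otimes m}\|_{L^1}\le2m\Big(\|P_{N:1}-f\|_{L^1}+4\beta+\frac1N\Big)\,.
$$
\end{lemma}

\begin{proof}
For $D\subset\{1,\dots,N\}$, set $\psi_D:=\prod_{j\in D}q_j\prod_{j\notin D}p_j\,\psi$. These functions are orthogonal, and $\|\psi_D\|$ depends only on $|D|$. The numbers $a_s:=\sum_{|D|=s}\|\psi_D\|^2$ satisfy
$$
\sum_sa_s=1\,,\qquad\sum_ssa_s=N\beta\,.
$$
Let $I:=\{1,\dots,m\}$. Let $\phi$ be the sign of $P_{N:m}-f^{\otimes m}$, minus its mean under $f^{\otimes m}$. Then $\phi$ is symmetric, $|\phi|\le2$, $\int\phi^2f^{\otimes m}\le1$, and the norm to be estimated equals $(\psi,\phi\psi)$.

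Write $\psi=\psi^0+\psi^1+\psi^2$ by grouping the $\psi_D$ according to whether $|D\cap I|$ is $0$, $1$, or at least $2$. Since $(\psi^0,\phi\psi^0)=0$ and $\|\psi^1+\psi^2\|^2\le m\beta$,
\begin{equation}\label{Split}
(\psi,\phi\psi)\le2(\psi^0,\phi\psi^1)+2(\psi^0,\phi\psi^2)+2m\beta\,.
\end{equation}

Multiplication by $\phi$ commutes with $p_j$ for $j\notin I$, and $\|\phi\psi_D\|\le\|\psi_D\|$ if $D\cap I=\emptyset$. The Cauchy-Schwarz inequality with the weight $|D|+1$ gives
$$
\begin{aligned}
|(\psi^0,\phi\psi^2)|&\le\sum_{D\cap I=\emptyset}\|\psi_D\|\Big(\sum_{E\subset I,\,|E|\ge2}\|\psi_{D\cup E}\|^2\Big)^{1/2}\\
&\le(1+N\beta)^{1/2}\Big(\sum_{|D\cap I|\ge2}\frac{\|\psi_D\|^2}{|D\setminus I|+1}\Big)^{1/2}\,.
\end{aligned}
$$
If $|D|=s$ and $|D\cap I|=k\ge2$, then $1/(s-k+1)\le k(k-1)/s$. The average of $k(k-1)$ over all sets of size $s$ is at most $s^2m^2/N^2$. The last sum is therefore at most $m^2\beta/N$, and
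\begin{equation}\label{Lev2}
|(\psi^0,\phi\psi^2)|\le m(\beta+1/N)\,.
\end{equation}

Let $\phi_1(z_1)$ be the mean of $\phi$ in $z_2,\dots,z_m$ under $f^{\otimes(m-1)}$. Then $|\phi_1|\le2$, $\int\phi_1f=0$, and $m\int\phi_1^2f\le1$ by Bessel's inequality. For $1\notin D$, set $c_D:=(\psi_D,\phi_1\psi_{D\cup\{1\}})$. Then
$$
(\psi^0,\phi\psi^1)=m\sum_{D\cap I=\emptyset}c_D\,,\qquad\int\phi_1(P_{N:1}-f)=2\sum_{D\not\ni1}c_D+(q_1\psi,\phi_1q_1\psi)\,.
$$
The second identity gives $|\sum_{D\not\ni1}c_D|\le\|P_{N:1}-f\|_{L^1}+\beta$. The two sums differ by the sets $D\not\ni1$ that meet $I$. Among the $\binom{N-1}s$ sets $D\not\ni1$ of size $s$, their proportion is at most $\min(1,sm/N)\le\sqrt{sm/N}$. Moreover $|c_D|\le m^{-1/2}\|\psi_D\|\|\psi_{D\cup\{1\}}\|$. Their total contribution is thus at most
$$
\sum_s\sqrt{\frac sN}\binom{N-1}s\bigg(\frac{a_sa_{s+1}}{\binom Ns\binom N{s+1}}\bigg)^{1/2}\le\frac1N\sum_s\sqrt{sa_s}\sqrt{(s+1)a_{s+1}}\le\beta\,.
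$$
Hence $|(\psi^0,\phi\psi^1)|\le m(\|P_{N:1}-f\|_{L^1}+2\beta)$. With (\ref{Split}) and (\ref{Lev2}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of statement (b)]
Since $\beta\le\alpha^2\le C\cE(P_N(t)|f(t))$, it suffices to combine Lemma \ref{L-Static} with statement (a).
\end{proof}

\section{Chaoticity Estimate in Relative Entropy}\label{S-Ent}

Let $H(P|Q):=\int P\log(P/Q)$. Theorem \ref{T-Stab} does not control this quantity, which may be infinite when $f$ vanishes. For positive solutions one has the following result.

\begin{theorem}\label{T-Ent}
Assume (\ref{K1}) and (\ref{K2}), let $f$ be a solution of (\ref{Vl}) satisfying the condition (\ref{R2}), and let $P_N^{in}=(f^{in})^{\otimes N}$. Then
$$
H(P_{N:m}(t)|f(t)^{\otimes m})\le C\frac{m^2}{N^2}\,,\qquad1\le m\le N\,,\quad|t|\le T\,,
$$
where $C$ depends only on $d,L,T,A,\kappa$ and the moments of $f^{in}$.
\end{theorem}

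The dissipation used in \cite{La} is replaced here by a bound on the gradient of
$$
u:=\log(P_N/F)\,,\qquad F:=f^{\otimes N}\,,
$$
which is propagated by the $N$-particle flow. For $I,J\subset[N]:=\{1,\dots,N\}$, let $P_I$ and $F_I$ be the marginals of $P_N$ and $F$ in $Z_I:=(z_i)_{i\in I}$, and set
$$
U_{I,J}:=\frac1N\sum_{i\in I,\,j\in J}\frac{\Div_i(f(z_i)\bK(z_i,z_j))}{f(z_i)}\,,\quad U:=U_{[N],[N]}\,,\quad\xi_i^J:=\frac1N\sum_{j\in J}\bK(z_i,z_j)\,.
$$
For $i\ne j$, the summand in $U_{I,J}$ is $\Theta(z_i,z_j)$, where $\Theta:=\bK\cdot\nabla\log f(z)+\Div_z\bK$. As in \cite{JW}, the important point is that $\Theta$ has mean zero under $f$ in each variable. With $w(z):=\la z\ra^{\kappa+1}$, one has $|\Theta|+|\nabla\Theta|\le Cw(z)w(z')$. The summand with $i=j$ and its gradient are bounded by $Cw(z_i)$.

Since $\partial_tF+\Div(BF)=UF$, we have
\begin{equation}\label{Formu}
u(t,T^N_tZ)=-\int_0^tU(s,T^N_sZ)\,ds\,.
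\end{equation}
By (\ref{K1}), each empirical moment $\frac1N\sum_i\la z_i\ra^r$, $r\ge1$, grows at most by a factor $e^{C_rt}$ along the flow. In particular, all moments of $P_{N:1}(t)$ are bounded uniformly in $N$, and all moments of $f(t)$ are bounded.

We use two classical inequalities, valid for $r\ge2$. For martingale differences $d_k$, one has $\|\sum d_k\|_{L^r}^2\le C_r\sum\|d_k\|_{L^r}^2$ \cite{Bu}. For independent uniform signs $\epsilon_i$, one has $\|\sum_{i\ne j}c_{ij}\epsilon_i\epsilon_j\|_{L^r}\le\sqrt2\,r(\sum c_{ij}^2)^{1/2}$ \cite{Bo}.

\begin{lemma}\label{L-Fluct}
Let $r\ge2$ and $I_0\subset[N]$. Let $Q$ be one of the measures $P_N$, $F_{I_0}\otimes P_{I_0^c}$ and $P_{I_0}\otimes P_{I_0^c}$. For all $I,J$ and $i$,
\begin{equation}\label{Fluct}
\|U_{I,J}\|_{L^r(Q)}\le C_r\frac{\sqrt{|I||J|}}N\,,\quad\|\xi_i^J\|_{L^r(Q)}\le C_r\frac{\sqrt{|J|}}N\,,\quad\|\nabla_iU\|_{L^r(Q)}\le\frac{C_r}{\sqrt N}\,.
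\end{equation}
Moreover,
\begin{equation}\label{Grad}
\|u\|_{L^r(P_N)}\le C_r\,,\qquad\|\nabla_iu\|_{L^r(P_N)}\le C_r/\sqrt N\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the bounds (\ref{Fluct}) hold for $Q=F$.} Apart from one diagonal term, $\xi_i^J$ and $\nabla_iU$ are sums over $j$ of terms that are independent and centered, conditionally on $z_i$. The martingale inequality applies to them. For $U_{I,J}$, apply it twice to each of the sums over $i>j$ and over $i<j$. The diagonal contributes at most $C_r|I\cap J|/N$.

\smallskip\noindent
\emph{Step 2: an exponential bound.} Let $\cM(Z):=\frac1N\sum_iw(z_i)^2$. We show that, for each $\Lambda>0$, there exist $c,C>0$ such that
\begin{equation}\label{Exp}
\int_{\{\cM\le\Lambda\}}e^{c|U|}F\le C\,.
\end{equation}
This is a variant of the exponential law of large numbers of \cite{JW}. The diagonal part of $U$ is bounded by $C\cM$, so we only consider the off-diagonal part $U'$. Let $Z$ and $Z'$ be independent with law $F$, and set
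$$
\Delta_{ij}:=\Theta(z_i,z_j)-\Theta(z_i',z_j)-\Theta(z_i,z_j')+\Theta(z_i',z_j')\,,
$$
together with $\tilde U:=\frac1N\sum_{i\ne j}\Delta_{ij}$ and $\tilde\cM:=\cM(Z)+\cM(Z')$. Then $\bE[\tilde U|Z]=U'$ and $(\sum\Delta_{ij}^2)^{1/2}\le CN\tilde\cM$.

Given signs $\epsilon_i$, exchange $z_i$ and $z_i'$ whenever $\epsilon_i=-1$. This preserves $\tilde\cM$ and the law of $(Z,Z')$, and multiplies $\Delta_{ij}$ by $\epsilon_i\epsilon_j$. Averaging over the signs, we get $\bE[|\tilde U|^r\tilde\cM^{1-r}]\le(Cr)^r$, with $C$ independent of $r$. The function $(x,y)\mapsto|x|^ry^{1-r}$ is convex for $y>0$, so Jensen's inequality gives
$$
\bE\big[|U'|^r(\cM+\bE\cM)^{1-r}\big]\le(Cr)^r\,.
$$
Summing the exponential series proves (\ref{Exp}).

\smallskip\noindent
\emph{Step 3: change of measure.} Let $G_0:=\{\cM\le2\int w^2f^{in}\}$ and $G_t:=T^N_tG_0$. There is $\Lambda$, independent of $N$, such that $G_t\subset\{\cM\le\Lambda\}$ for $t\le T$. By the martingale inequality, the $P_N(t)$-measure of $G_t^c$, which equals the $P_N^{in}$-measure of $G_0^c$, is $O(N^{-\nu})$ for every $\nu$.

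We use a time dependent exponent, as in Gross's argument for hypercontractivity \cite{Gr}. Let $\theta>0$ solve $\theta'=-\theta(1+\theta)/c$ with $\theta(0)=1$. By (\ref{Formu}), (\ref{Exp}) and the inequality $xy\le x\log x+e^y$,
$$
\frac d{dt}\int_{G_t}e^{\theta u}P_N=\int_{G_t}(\theta'u-\theta U)e^{(1+\theta)u}F\le\frac\theta c\int_{G_t}e^{c|U|}F\le C\,.
$$
Thus $P_N(t)$ is the sum of two nonnegative measures. The first has a density with respect to $F$ that is bounded in $L^{1+\theta(T)}(F)$, and the second has mass $O(N^{-\nu})$ for every $\nu$. This property passes to marginals, by Jensen's inequality, and to the product of two measures. It therefore holds for $Q$.

With $k:=1+1/\theta(T)$, H\"older's inequality now gives, for any function $\Phi$,
$$
\|\Phi\|_{L^r(Q)}\le C\|\Phi\|_{L^{kr}(F)}+C_rN^{-2}\|\Phi\|_{L^{2r}(Q)}\,.
$$
Each function in (\ref{Fluct}) has norm at most $C_rN$ in $L^{2r}(Q)$, by the moment bounds. Hence (\ref{Fluct}) follows from Step 1.

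\smallskip\noindent
\emph{Step 4: proof of (\ref{Grad}).} The first bound follows from (\ref{Formu}) and (\ref{Fluct}). For the second, Gronwall's lemma gives $\sum_j|\nabla_i(T^N_s)_j|\le C$ for $|s|\le T$. Differentiate $u(t)=-\int_0^tU(s)\circ T^N_{s-t}\,ds$, and note that a second application of Gronwall's lemma gives $|\nabla_i(T^N_s)_j|\le C(\delta_{ij}+1/N)$. We obtain
$$
\|\nabla_iu(t)\|_{L^r(P_N(t))}\le C\int_0^t\max_j\|\nabla_jU(s)\|_{L^r(P_N(s))}ds\le\frac{C_r}{\sqrt N}\,.\qedhere
$$
\end{proof}

For probability densities $P,Q$ and $r\ge2$, set $h_r(P,Q):=\|P^{1/r}-Q^{1/r}\|_{L^r}$. This distance does not increase when one takes marginals, by Minkowski's inequality. It is unchanged if both densities are tensorized with the same probability density, or pushed forward by the same bi-Lipschitz map. By H\"older's inequality, $h_2\le2h_4$ and
\begin{equation}\label{Hold}
\Big|\int\Phi(P-Q)\Big|\le r\,h_r(P,Q)\,\|\Phi\|_{L^{r/(r-1)}(P+Q)}\,.
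\end{equation}
Suppose that $\partial_tP+\Div(XP)=0$ and $\partial_tQ+\Div(XQ)=\rho Q$, with $X$ Lipschitz continuous and $P(0)=Q(0)$. Pulling both densities back by the flow of $X$, we find
\begin{equation}\label{DuhH}
h_r(P(t),Q(t))\le\frac1r\int_0^t\|\rho(s)\|_{L^r(Q(s))}ds\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-Ent}]
Conditional expectations are taken under $P_N$. One has $\Div_i(\xi_iP_N)=(U_{\{i\},[N]}+\xi_i\cdot\nabla_iu)P_N$. Hence, for $D\subset[N]$, the hierarchy (\ref{BBGKY}) reads
\begin{equation}\label{Marg}
\begin{gathered}
\partial_tP_D+\sum_{i\in D}\Div_i(b(z_i)P_D)=-\sigma_DP_D\,,\\
\sigma_D:=\bE\Big[U_{D,[N]}+\sum_{i\in D}\xi_i\cdot\nabla_iu\,\Big|\,Z_D\Big]\,.
\end{gathered}
\end{equation}
From now on $I:=\{1,\dots,m\}$ and $J:=I^c$.

\smallskip\noindent
\emph{Step 1: the two groups of particles are almost independent.} Let $Q:=F_I\otimes P_J$. For $i\in J$, one has $\nabla_i\log(P_J/F_J)=\bE[\nabla_iu|Z_J]$. By (\ref{Marg}), $\partial_tQ+\Div(BQ)=\rho Q$ with
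$$
\rho=U+\sum_{i\in J}\xi_i\cdot\bE[\nabla_iu|Z_J]-\sigma_J\,.
$$
Write $\xi_i=\xi_i^I+\xi_i^J$. The terms containing $U_{J,J}$ or $\xi_i^J$ cancel, because these are functions of $Z_J$. There remains
$$
\rho=U_{I,[N]}+U_{J,I}+\sum_{i\in J}\xi_i^I\cdot\bE[\nabla_iu|Z_J]-\bE\Big[U_{J,I}+\sum_{i\in J}\xi_i^I\cdot\nabla_iu\,\Big|\,Z_J\Big]\,.
$$
The measures $Q$ and $P_N$ have the same marginal in $Z_J$. Lemma \ref{L-Fluct} and H\"older's inequality therefore give $\|\rho\|_{L^8(Q)}\le C\sqrt{m/N}$. By (\ref{DuhH}), $h_8(P_N,Q)\le C\sqrt{m/N}$. The same bound holds for $h_8(P_I,F_I)$, by taking marginals. Consequently
\begin{equation}\label{Indep}
h_8(P_N,P_I\otimes P_J)\le C\sqrt{m/N}\,.
\end{equation}

\smallskip\noindent
\emph{Step 2: the source term $\sigma_I$.} By Lemma \ref{L-Fluct}, $U_{I,I}$ and $\sum_{i\in I}\xi_i\cdot\nabla_iu$ have norm at most $Cm/N$ in $L^4(P_N)$. It remains to estimate $\bE[U_{I,J}|Z_I]$. For fixed $Z_I$, apply (\ref{Hold}) with $r=8$ to the conditional density $P_N/P_I$ and to $P_J$. Observe that
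$$
\int h_8(P_N/P_I,P_J)^8P_I\,dZ_I=h_8(P_N,P_I\otimes P_J)^8\,.
$$
By H\"older's inequality, (\ref{Indep}) and Lemma \ref{L-Fluct},
$$
\Big\|\bE[U_{I,J}|Z_I]-\int U_{I,J}P_J\,dZ_J\Big\|_{L^4(P_I)}\le C\sqrt{\frac mN}\,\|U_{I,J}\|_{L^8(P_N+P_I\otimes P_J)}\le C\frac mN\,.
$$
Finally, by (\ref{Hold}) again,
$$
\begin{aligned}
\Big|\int U_{I,J}P_J\,dZ_J\Big|&=\frac{N-m}N\Big|\sum_{i\in I}\int\Theta(z_i,z')(P_{N:1}-f)(z')dz'\Big|\\
&\le Ch_4(P_{N:1},f)\sum_{i\in I}w(z_i)\,.
\end{aligned}
$$
Thus $\|\sigma_I\|_{L^4(P_I)}\le Cm(N^{-1}+h_4(P_{N:1},f))$. By (\ref{Marg}) and (\ref{DuhH}),
$$
h_4(P_I(t),F_I(t))\le Cm\int_0^t\Big(\frac1N+h_4(P_{N:1}(s),f(s))\Big)ds\,.
$$
Gronwall's lemma for $m=1$ gives $h_4(P_{N:1},f)\le C/N$. Hence $h_4(P_I,F_I)\le Cm/N$ for all $m$.

\smallskip\noindent
\emph{Step 3: the entropy.} Let $g:=P_I/F_I$. The function $g\log g-g+1$ is at most $(g-1)^2\le8(\sqrt g-1)^2$ where $g\le e$, and at most $g\log g$ where $g>e$. Therefore
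$$
H(P_I|F_I)\le8h_2(P_I,F_I)^2+\|\log_+g\|_{L^2(P_I)}\Big(\int_{\{g>e\}}P_I\Big)^{1/2}\,.
$$
The last integral is at most $(1-e^{-1/4})^{-4}h_4(P_I,F_I)^4$. Since $x\mapsto x\log_+^2x$ is convex, Jensen's inequality and (\ref{Grad}) give $\|\log_+g\|_{L^2(P_I)}\le\|u\|_{L^2(P_N)}\le C$. Hence $H(P_I|F_I)\le Ch_4(P_I,F_I)^2\le Cm^2/N^2$.
\end{proof}

\section{Continuous Dependence on the Initial Data}\label{S-Dep}

We now return to the setting of Proposition \ref{P-GMR}, where two solutions of the hierarchy are compared. Let $P$ and $Q$ be Borel probability measures on the set of probability densities in $L^1(\la z\ra dz)$. Consider the initial data
$$
P_M^{in}:=\int f^{\otimes M}P(df)\,,\qquad Q_N^{in}:=\int g^{\otimes N}Q(dg)\,.
$$
For $M=\infty$, we set $P_{\infty:m}(t):=\int(V_tf)^{\otimes m}P(df)$, and likewise for $Q$. These are the solutions of the infinite hierarchy associated with the statistical solutions of (\ref{Vl}); see \cite[\S5]{GMR}. Let $\Dist_\Sigma$ be the Monge-Kantorovich distance for the cost $\min(1,\|\sqrt f-\sqrt g\|_\Sigma)$.

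\begin{corollary}\label{C-Mix}
Assume (\ref{K1}) and (\ref{K2}), and that $V_tf$ satisfies (\ref{R1}) for $P$-a.e.\ $f$. For $2\le M,N\le\infty$, $m\le\min(M,N)$ and $|t|\le T$,
$$
\|P_{M:m}(t)-Q_{N:m}(t)\|_{L^1}\le Cm\Big(\Dist_\Sigma(P,Q)+\frac1M+\frac1N\Big)\,,
$$
where $C=C(d,L,T,A)$.
\end{corollary}

\begin{proof}
First let $M,N<\infty$, $P=\delta_f$ and $Q=\delta_g$. If $\tau:=\|\sqrt f-\sqrt g\|_\Sigma\le1$, then
$$
\cE(g^{\otimes N}|f)\le2\int\la z\ra|f-g|+\tau^2\le5\tau\,.
$$
We apply Theorem \ref{T-Stab} (b) to both solutions, with the same reference $V_tf$. If $\tau>1$, we bound the left hand side by $2$. The general case follows by integrating against a coupling of $P$ and $Q$. As $M$ or $N$ tends to infinity, the marginals converge weakly \cite{Do}, and the total variation norm is lower semicontinuous.
\end{proof}

For these data, Corollary \ref{C-Mix} replaces the weak norm of Proposition \ref{P-GMR} with total variation, and the factor $m(m-1)$ with $Cm$. Its first term vanishes when $P=Q$, whereas that of Proposition \ref{P-GMR} does not. For instance, if $P=Q=\delta_f$ and $N\to\infty$, the latter involves the mean distance from an empirical measure of $M$ points to $f$, which is at least of order $M^{-1/d}$ \cite{Dud}.

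For data with no regularity, one can still remove the dependence of the exponent on $d$, by a variant of Sznitman's coupling \cite{Sz}. Let $\cW_k$ be the Monge-Kantorovich distance on $(\bR^d)^k$ for the cost $\frac1k\sum_i|x_i-y_i|$.

\begin{proposition}\label{P-Rough}
Assume only (\ref{K1}). Let $P_M^{in}$ and $Q_N^{in}$ be symmetric probability measures with finite second moments. Let $\sigma_P^2$ and $\sigma_Q^2$ be the means of $|z_1-z_2|^2$ under these measures. For $m\le k\le\min(M,N)$ and $t\in\bR$,
$$
\begin{aligned}
&\cW_m(P_{M:m}(t),Q_{N:m}(t))\\
&\qquad\le e^{2L|t|}\Big(\cW_k(P^{in}_{M:k},Q^{in}_{N:k})+\sigma_P\sqrt{\tfrac2k-\tfrac2M}+\sigma_Q\sqrt{\tfrac2k-\tfrac2N}\Big)\,.
\end{aligned}
$$
\end{proposition}

\begin{proof}
By symmetrization of couplings, it suffices to treat $m=k$. The flow $T^k_t$ has Lipschitz constant $e^{2Lt}$ for the cost above. By the triangle inequality, we only need to prove that
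$$
\cW_k(Q_{N:k}(t),T^k_t\#Q^{in}_{N:k})\le e^{2Lt}\sigma_Q\sqrt{2\delta}\,,\qquad\delta:=\frac1k-\frac1N\,.
$$
Let $(y_i)_{i\le N}$ solve the $N$-particle system with initial law $Q_N^{in}$. Let $(x_i)_{i\le k}$ solve the $k$-particle system with $x_i(0)=y_i(0)$. By symmetry, $D:=\bE|x_1-y_1|$ satisfies
$$
D'\le2LD+\bE\Big|\sum_{j\ge2}c_ja_j\Big|\,,\quad c_j:=\frac{\mathbf 1_{j\le k}}k-\frac1N\,,\quad a_j:=K(y_1,y_j)-K(y_1,y_1)\,.
$$
Here $\sum_{j\ge2}c_j=-\delta$ and $\sum_{j\ge2}c_j^2=\delta-\delta^2$. The $a_j$ are exchangeable, so that
$$
\bE\Big|\sum_{j\ge2}c_ja_j\Big|^2=(\bE|a_2|^2-\mu)(\delta-\delta^2)+\mu\delta^2\le2\delta\,\bE|a_2|^2\,,
$$
where $\mu:=\bE[a_2\cdot a_3]$, or $\mu:=0$ if $N=2$. Finally, $|a_2|\le L|y_1-y_2|\le Le^{Lt}|y_1(0)-y_2(0)|$. Gronwall's lemma gives $D\le(e^{2Lt}-e^{Lt})\sigma_Q\sqrt{2\delta}$.
\end{proof}

\section{Optimality of the Rates and of the Assumptions}\label{S-Opt}

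In this section $d=2$, $z=(x,v)$, and the initial data are factorized. We write $\gamma_s$ for the centered Gaussian density on $\bR$ with variance $s$, and $\gamma:=\gamma_1$.

\begin{proposition}\label{P-Opt}
In statements (a)--(c), let $K=(v-v',x'-x)$ and $t=\pi/2$.

\smallskip\noindent
(a) If $f^{in}=\gamma_2(x)\gamma(v)$, then for all $m\le N$
$$
\|P_{N:m}(t)-f(t)^{\otimes m}\|_{L^1}\ge\frac m{5N}\,,\qquad H(P_{N:m}(t)|f(t)^{\otimes m})\ge\frac{m^2}{50N^2}\,.
$$
(b) Let $f^{in}=\gamma(x)h(v)$, where $h$ is a centered probability density with finite third moment. If $\|P_{N:1}(t)-f(t)\|_{L^1}=O(1/N)$, then $h''$ is a Radon measure.

\smallskip\noindent
(c) If the initial law of one particle is $\gamma\otimes\delta_0$, then for $M\le N$
$$
\cW_1(P_{M:1}(t),P_{N:1}(t))\ge\sqrt{2/\pi}\,(M^{-1/2}-N^{-1/2})\,.
$$
(d) There exists an antisymmetric kernel satisfying (\ref{K1}) for which $f=\gamma\otimes\gamma$ is a stationary solution of (\ref{Vl}), while $N\|P_{N:1}(1)-f\|_{L^1}$ is unbounded.
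\end{proposition}

\begin{proof}
For the first kernel, the empirical means $\bar x$ and $\bar v$ are conserved, and
$$
x_i(\pi/2)=\bar x+v_i^{in}-\bar v\,.
$$
For centered data, the mean field flow is a rotation, with $x(\pi/2)=v^{in}$.

In case (a), $m^{-1/2}\sum_{i\le m}x_i$ is a centered Gaussian variable. Its variance is $1+m/N$ under $P_{N:m}(t)$, and $1$ under $f(t)^{\otimes m}$. The two means of its cosine differ by $e^{-1/2}(1-e^{-m/2N})\ge m/(5N)$. The bound on the entropy follows from Pinsker's inequality.

In case (b), $x_1(\pi/2)=(1-\frac1N)v_1^{in}+\zeta$, where $\zeta$ is centered and independent of $v_1^{in}$. Moreover $N\bE\zeta^2\to\sigma^2:=1+\int v^2h$ and $\bE|\zeta|^3=O(N^{-3/2})$. For $\phi\in C_c^\infty(\bR)$, Taylor's formula gives
$$
N\Big(\bE\phi(x_1(\pi/2))-\int\phi h\Big)\to\int\big(\tfrac12\sigma^2\phi''-v\phi'\big)h\,dv\,.
$$
By assumption, the limit is bounded by $C\|\phi\|_{L^\infty}$. Thus $\frac12\sigma^2h'+vh$ has bounded variation. It follows that $h\in W^{1,1}_{loc}$, and then that $h'\in BV_{loc}$.

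In case (c), $x_1(\pi/2)=\bar x$ has law $\gamma_{1/N}$, and we test against $|x|$.

For (d), take
$$
K=(a(x)s(v')-a(x')s(v),0)\,,
$$
where $a$ and $s$ are odd, bounded and Lipschitz continuous, $s=0$ on $[-1,1]$, and $s\not\equiv0$. Then $b=0$ for $f=\gamma\otimes\gamma$. Let $\Phi_\tau$ be the flow of $a$. If $|v_1|\le1$, then $x_1(1)=\Phi_{\bar s}(x_1^{in})$, where $\bar s:=\frac1N\sum_{j\ge2}s(v_j)$ is centered and independent of $z_1^{in}$.

For $\phi\in C_c^\infty(\bR)$, the function $G(\tau):=\int\phi\,d(\Phi_\tau\#\gamma)$ has the second derivative $\int a(a\phi')'\,d(\Phi_\tau\#\gamma)$. This derivative is bounded and continuous, since $\tau\mapsto\Phi_\tau\#\gamma$ is continuous in $L^1$. Hence
$$
N(\bE G(\bar s)-G(0))\to-\frac12\Big(\int s^2\gamma\Big)\int a(a\gamma)'\phi'\,dx\,.
$$
If $N\|P_{N:1}(1)-f\|_{L^1}$ were bounded, testing against $\phi(x)\mathbf 1_{|v|\le1}$ would show that $a(a\gamma)'$ has bounded variation. Then $a'$ would have locally bounded variation on $\{a\ne0\}$. It suffices to choose $a$ for which this is false.
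\end{proof}

By (a), the rates in Theorems \ref{T-Stab} and \ref{T-Ent} are optimal in both $m$ and $N$. By (b), the space $H^2$ in (\ref{R1}) cannot be replaced with $H^s$ for any $s<2$. By (c), the order $M^{-1/2}$ given by Proposition \ref{P-Rough} for $k=M\le N/2$ is optimal. By (d), the assumptions on $K$ made in \cite{GMR} do not suffice for the rate $1/N$, even around a Gaussian stationary solution. We do not know whether (\ref{K2}) can be dropped for translation invariant kernels.

\section{Appendix: Propagation of Regularity}

The following statement covers the kernels (\ref{KVl}).

\begin{proposition}\label{P-Reg}
Let $K(z,z')=Ez+k(z-z')$, where $E$ is a constant matrix and $k$ and $\Div k$ are Lipschitz continuous. If $f^{in}$ satisfies the condition (\ref{R1}) or (\ref{R2}) at $t=0$, then the solution of (\ref{Vl}) satisfies the same condition for every $T>0$, with a constant $A$ depending on $T$.
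\end{proposition}

\begin{proof}
All bounds are uniform for $|t|\le T$. The field $b=Ez+k\star f$ and its divergence are Lipschitz continuous. Let $\Phi_t$ be the flow of $b$, and set $\ell_t:=\int_0^t(\Div b)(s,\Phi_s)ds$. Then $\Phi_t$ is bi-Lipschitz, $\la\Phi_t(z)\ra$ is comparable to $\la z\ra$, and $\ell_t$ is bounded and Lipschitz continuous. Moreover
$$
f(t)=(f^{in}e^{-\ell_t})\circ\Phi_t^{-1}\,.
$$
Either condition implies that $\nabla f^{in}\in L^1$, so that $\nabla f(t)$ is bounded in $L^1$. Hence
$$
\nabla^2b=\nabla k\star\nabla f\qquad\text{and}\qquad\nabla^2\Div b=\nabla\Div k\star\nabla f
$$
are bounded. It follows that $\Phi_t$, $\Phi_t^{-1}$ and $\ell_t$ have bounded second derivatives. We conclude by applying the chain rule to
$$
\sqrt{f(t)}=\big(\sqrt{f^{in}}\,e^{-\ell_t/2}\big)\circ\Phi_t^{-1}\,,\qquad\log f(t)=(\log f^{in}-\ell_t)\circ\Phi_t^{-1}\,.\qedhere
$$
\end{proof}

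\end{document}
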